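# Λ-CDM Universe with $\dot\Lambda\sim H^3$: Exact Conditions for the Signature Flip with an Arbitrary Equation of State

Claude

*Autonomous unpublished manuscript*

**Abstract.** The law $\dot\Lambda=AH^3$ is studied for any spatial curvature and for matter whose equation of state parameter is an arbitrary function of time with $0\le\omega\le1$. A passage from a decelerating Big Bang to permanent acceleration, with positive density throughout, is possible if and only if $-4<A\le0$. It can be guaranteed for every $\omega(t)$ if and only if $-2<A\le0$, and the present data that guarantee it are determined exactly. For fluids with a real sound speed, $A=-2$ also separates a unique flip of the deceleration parameter from arbitrarily many flips. Optimal bounds on the age of the Universe and on the transition redshift are obtained, together with a no-hair theorem for all Bianchi types.

## 1. Introduction

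Type Ia supernovae show that the cosmic expansion is accelerating [1,2] and that it was decelerating at earlier times [3]. A model of dark energy must therefore make the deceleration parameter $q$ pass from positive to negative values. Ideally it should do so without a special choice of matter, whose composition changes during cosmic history.

One phenomenological candidate is a cosmological term obeying $\dot\Lambda=AH^3$, a law that goes back to Reuter and Wetterich [4]. Mukhopadhyay, Ray and Dutta Choudhury [5] examined it in a flat Universe under three special assumptions. One of these, a relation between the equation of state parameter $\omega$ and $\dot H/H$, gave a sign change of $q$ for $A<0$. Ray et al. [6] and Usmani et al. [7] treated further special cases.

In flat space the law is a linear energy exchange between vacuum and matter. For constant equations of state such exchanges have been solved exactly [8–10]. Their positivity conditions were studied by Pan et al. [11] and by van der Westhuizen, Abebe and Di Valentino [12], and they have recently been confronted with data [13]. Outside this class of models, energy conditions have been used to bound the expansion history [14], and the number of accelerating epochs has been bounded for a standard parametrization of dark energy [15].

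The results on $\dot\Lambda=AH^3$ just cited all fix the equation of state in advance. In the present work it is left arbitrary, and so is the curvature. We find necessary and sufficient conditions for the flip to occur whatever $\omega(t)$ may be (Sec. 3.3), and the exact range of $A$ in which it can occur at all (Secs. 3.1 and 3.2). The number of flips, the age and anisotropic models are treated in Secs. 3.4–3.6.

## 2. Field Equations

We put $8\pi G=c=1$. Consider a spatially homogeneous space-time with a perfect fluid flowing orthogonally to the homogeneous slices. Let $a$ be the mean scale factor, $H=\dot a/a$, $\sigma^2=\frac12\sigma_{ij}\sigma^{ij}$ the shear scalar and ${}^{(3)}R$ the spatial curvature. The Friedmann, Raychaudhuri and conservation equations are

$$3H^2=\rho+\Lambda+X,\qquad X=\sigma^2-\tfrac12{}^{(3)}R, \tag{1}$$

$$3H^2+3\dot H=\Lambda-\tfrac12(\rho+3p)-2\sigma^2, \tag{2}$$

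$$\dot\rho+3H(\rho+p)=-\dot\Lambda,\qquad \dot\Lambda=AH^3,\qquad p=\omega\rho. \tag{3}$$

Until Sec. 3.6 we work with the Robertson–Walker metric, for which $\sigma=0$ and $X=-3k/a^2$ with $k=0,\pm1$.

Write $\lambda=-A$, $E=3H^2$ and $N=\ln(a/a_0)$, where the subscript $0$ marks present values. A prime denotes $d/dN$. During expansion, Eqs. (1)–(3) give

$$\rho'=-3(1+\omega)\rho+\frac\lambda3E,\qquad \Lambda'=-\frac\lambda3E,\qquad X'=-2X-4\sigma^2 . \tag{4}$$

With $(\Omega_m,\Omega_\Lambda,\Omega_X)=(\rho,\Lambda,X)/E$, the deceleration parameter $q=-1-E'/2E$ is

$$q=\frac{1+3\omega}{2}\Omega_m-\Omega_\Lambda+\frac{2\sigma^2}{E}=\frac32(1+\omega)\Omega_m-1+\Omega_X+\frac{2\sigma^2}{E}. \tag{5}$$

We call $\omega(N)$ *admissible* if it is piecewise continuous and $0\le\omega\le1$. This covers any mixture of components with $0\le p_i\le\rho_i$, however the energy released by the vacuum is shared among them. The present data are $\rho_0>0$, $\Lambda_0$ and $X_0$, with $H_0>0$.

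For $\sigma=0$ the system (4) is linear, so its solution exists for all real $N$. It describes an expanding Universe as long as $E>0$. The first of Eqs. (4) also shows:

**(P)** If $\lambda\ge0$, a positive $\rho$ stays positive towards the future as long as $E\ge0$.

A solution is said to make a *complete transition* if $E>0$ and $\rho>0$ for all $N$, and

$$\liminf_{N\to-\infty}q>0,\qquad \limsup_{N\to+\infty}q<0 .$$

Since $(\ln a^2E)'=-2q$, the quantity $a^2E$ then grows at least exponentially in $|N|$ at both ends. Hence $\Omega_X\to0$ at both ends, and the age is finite.

To solve Eqs. (4) we use the normal modes of the constant-$\omega$ problem, whose flat version is known [9,10,12]. Choose a reference value $\bar\omega=0$ or $1$, put $\gamma=1+\bar\omega$, and suppose $0\le\lambda<6-4/\gamma$. The equation

$$x^2-3\gamma x+\gamma\lambda=0 \tag{6}$$

then has roots $0\le m<2<M$. With $u=m/M$, define

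$$U=\rho-u\Lambda-\frac{m}{M-2}X,\qquad W=\Lambda-u\rho-\frac{m}{2-m}X . \tag{7}$$

Put $f=p-\bar\omega\rho$. Using $m+M=3\gamma$ and $\lambda(1+u)/3=m$ in Eqs. (4), we get

$$U'=-MU-3f+\frac{4m}{M-2}\sigma^2,\qquad W'=-mW+3uf+\frac{4m}{2-m}\sigma^2 . \tag{8}$$

With $D=(2-m)(M-2)>0$, Eqs. (7) are inverted by

$$E=\frac{U+W}{1-u}+\frac{6\gamma-4}{D}X,\qquad \rho=\frac{U+uW}{1-u^2}+\frac{2\lambda}{3D}X . \tag{9}$$

They also give

$$\frac{MU}{E}=3\gamma\Omega_m-m+O(\Omega_X),\qquad \frac{MW}{E}=M-3\gamma\Omega_m+O(\Omega_X), \tag{10}$$

where the error terms are constant multiples of $\Omega_X$. For $\sigma=0$, Eqs. (8) and (9) yield

$$U=e^{-MN}\Big(U_0-3\int_0^Ne^{Mn}f\,dn\Big),\qquad W=e^{-mN}\Big(W_0+3u\int_0^Ne^{mn}f\,dn\Big), \tag{11}$$

$$2qE=\frac{(M-2)U-(2-m)W}{1-u}+3f . \tag{12}$$

From now on, plain symbols $m,M,u,U,W$ refer to $\bar\omega=0$ and hatted symbols to $\bar\omega=1$. Thus

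$$m,M=\tfrac12\big(3\mp\sqrt{9-4\lambda}\big)\quad(0\le\lambda<2),\qquad \hat m,\hat M=3\mp\sqrt{9-2\lambda}\quad(0\le\lambda<4),$$

so that $m<1$, $M>2$, $\hat m<2$ and $\hat M>4$. The subscripts d and st label the dust ($\omega\equiv0$) and stiff ($\omega\equiv1$) solutions through the given present data. They follow from Eqs. (9) and (11) with $f=0$.

Now let $0\le\lambda<2$ and $N\le0$, and suppose $\rho\ge0$ on $[N,0]$. By Eq. (11),

$$U-U_{\rm d}=3\int_N^0e^{M(n-N)}p\,dn,\qquad W-W_{\rm d}=-3u\int_N^0e^{m(n-N)}p\,dn .$$

Since $u<1$ and $M>m$, we have $U-U_{\rm d}\ge W_{\rm d}-W\ge0$. For the stiff reference $f\le0$, and the inequalities are reversed. Equations (9) and (12) therefore give, at $N$,

$$\rho\ge\rho_{\rm d},\qquad E_{\rm d}\le E\le E_{\rm st},\qquad (qE)_{\rm d}\le qE\le(qE)_{\rm st}. \tag{13}$$

## 3. Solutions

### 3.1. $A>0$ or $A\le-4$

**Result 1.** *In these ranges no admissible $\omega$ gives a solution with $E>0$ and $\rho>0$ for all $N\ge0$ and $\limsup_{N\to\infty}q<0$.*

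Suppose there were one. Then $a^2E\to\infty$ and $\Omega_X\to0$.

If $\lambda<0$, Eq. (4) gives $(a^3\rho)'\le\lambda a^3E/3\to-\infty$, so $\rho$ becomes negative.

If $\lambda\ge4$, put $\epsilon=\frac32(1+\omega)\Omega_m$. By Eq. (5), $1+q=\epsilon+o(1)$, so $0<\epsilon\le\epsilon_1<1$ for large $N$, with $\epsilon_1$ constant. Then $\epsilon/3\le\Omega_m\le2/3$, and $\Omega_\Lambda=1-\Omega_m+o(1)$ is bounded. On the other hand,

$$\Omega_\Lambda'=-\frac\lambda3+2(1+q)\Omega_\Lambda\le-\frac\lambda3+2\epsilon_1\Big(1-\frac{\epsilon_1}{3}\Big)+o(1).$$

The function $2\epsilon(1-\epsilon/3)$ increases on $[0,1]$ to the value $4/3\le\lambda/3$. The right-hand side therefore tends to a negative constant, which contradicts the boundedness of $\Omega_\Lambda$.

For $A>0$ this extends the negative-density problem known for constant equations of state [12] to all admissible matter and all curvatures.

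### 3.2. $-4<A\le0$

**Result 2.** *If some admissible $\omega$ gives a complete transition, then $\hat U_0>0$ and $\hat W_0>0$. For $k=0,-1$ these two inequalities are also sufficient. For $k=+1$ they are sufficient when $|X_0|$ is small compared with $\hat U_0$ and $\hat W_0$.*

For necessity we use the stiff reference, for which $f\le0$.

- If $\hat W_0\le0$, Eq. (11) gives $\hat W\le0$ for all $N\ge0$. By Eq. (10), $\liminf_{N\to\infty}\Omega_m\ge\hat M/6>2/3$. Equation (5) then makes $q$ positive at late times.
- If $\hat U_0\le0$, then $\hat U\le0$ for all $N\le0$. Hence $\limsup_{N\to-\infty}\Omega_m\le\hat m/6<1/3$, and $q$ is negative at early times.

Either case excludes a complete transition.

For sufficiency take $\omega\equiv1$. By Eq. (9), $E_{\rm st}>0$ for all $N$ if $X_0\ge0$. The same holds for small negative $X_0$, because $e^{-2N}\le e^{-\hat MN}+e^{-\hat mN}$. The density is positive as $N\to-\infty$, and hence everywhere by (P). Finally, $q$ tends to $\hat M/2-1>0$ in the past and to $\hat m/2-1<0$ in the future.

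For $k=0$, Eq. (10) turns the two inequalities into $\hat m<6\Omega_{m0}<\hat M$. Together with Result 1, a flat Universe can therefore make a complete transition if and only if

$$0\le-A<\min\{4,\ 18\,\Omega_{m0}\Omega_{\Lambda0}\}. \tag{14}$$

### 3.3. $-2<A\le0$

We now ask when the transition takes place for all admissible $\omega$. For closed models we need the smallest value $E_*(N)$ that $E$ can take at a given $N$.

For $N\le0$, put $E_*=E_{\rm d}$. For $N_1>0$, let $\omega_*$ equal $1$ on $[0,N_1]\cap[N_1-\Delta,N_1]$ and $0$ elsewhere, where

$$\Delta=\frac{\ln(\hat M/\hat m)}{\hat M-\hat m}\qquad(\Delta=\infty\ \text{for}\ A=0). \tag{15}$$

Define $E_*(N_1)$ as the value of $E$ at $N_1$ for this $\omega_*$. It is an explicit combination of exponentials, obtained by applying Eqs. (9) and (11) first to dust and then to stiff matter.

**Result 3.** *Every admissible $\omega$ gives a complete transition if and only if*

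$$-2<A\le0,\qquad U_0>0,\qquad W_0>0,\qquad\text{and, when }k=+1,\ \ E_*(N)>0\ \text{ for all }N. \tag{16}$$

*In that case every such solution satisfies*

$$\liminf_{N\to-\infty}q\ge\frac M2-1>0,\qquad \limsup_{N\to\infty}q\le m-1<0. \tag{17}$$

*Necessity.* Result 1 requires $\lambda\ge0$. For dust, Eqs. (4) give $E''+3E'+\lambda E=-2X$. Thus $y=a^2E$ obeys

$$y''-y'+(\lambda-2)y=6k .$$

If $\lambda\ge2$, both characteristic roots have non-negative real part, and $y$ grows at most linearly as $N\to-\infty$. A complete transition needs exponential growth, so $\lambda<2$.

For dust, Eq. (12) shows that $q$ has the sign of $(M-2)U_0e^{-MN}-(2-m)W_0e^{-mN}$. This passes from positive to negative values only if $U_0>0$ and $W_0>0$. Lastly, each value $E_*(N)$ is attained by an admissible $\omega$, so it must be positive.

*The lower envelope.* For sufficiency we first show that $E(N_1)\ge E_*(N_1)$ whenever $N_1>0$ and $\rho\ge0$ on $[0,N_1]$. We use the adjoint method of optimal control [16]. Let $\psi$ and $\chi$ solve

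$$\psi'=3(1+\omega_*)\psi-\frac\lambda3(\psi-\chi),\qquad \chi'=-\frac\lambda3(\psi-\chi),\qquad \psi(N_1)=\chi(N_1)=1 .$$

Let $\delta\rho$ and $\delta\Lambda$ be the differences between the solutions for $\omega$ and for $\omega_*$. Both solutions have the same $X$. Equations (4) give $(\psi\,\delta\rho+\chi\,\delta\Lambda)'=3(\omega_*-\omega)\psi\rho$, and hence

$$E(N_1)-E_*(N_1)=3\int_0^{N_1}(\omega_*-\omega)\,\psi\rho\,dN. \tag{18}$$

In terms of $n=N_1-N$, on each interval where $\omega_*$ is constant,

$$\psi_{nn}+3(1+\omega_*)\psi_n+(1+\omega_*)\lambda\psi=0,$$

with $\psi=1$ and $\psi_n=-6$ at $n=0$. On the stiff interval this gives

$$\psi=\frac{\hat Me^{-\hat Mn}-\hat me^{-\hat mn}}{\hat M-\hat m},$$

which is positive for $n<\Delta$ and has a simple zero at $n=\Delta$. The slope is continuous there because $\psi=0$. For $n>\Delta$, therefore, $\psi$ is a negative multiple of $e^{-m(n-\Delta)}-e^{-M(n-\Delta)}$, and so is negative. Thus $\psi\ge0$ where $\omega_*=1$ and $\psi\le0$ where $\omega_*=0$. The integrand in Eq. (18) is non-negative, as required.

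*Sufficiency in the past.* We have $E_{\rm d}>0$ for $N\le0$, by Eq. (9) if $k\le0$ and by hypothesis if $k=+1$. Since $U_0>0$, the density $\rho_{\rm d}$ is positive as $N\to-\infty$, and by (P) it is positive for all $N\le0$.

By (13), $\rho$ cannot reach zero as $N$ decreases. So $\rho>0$ and $E\ge E_{\rm d}>0$ throughout the past. As $N\to-\infty$, $E_{\rm d}$ grows like $e^{-MN}$, whereas $X\propto e^{-2N}$ and $W\le W_0e^{-mN}$. It follows that $\Omega_X\to0$ and $\limsup W/E\le0$. Equation (10) gives $\liminf\Omega_m\ge M/3$, and Eq. (5) gives the first inequality in (17).

*Sufficiency in the future.* Up to a first zero of $E$, if there is one, we have $\rho>0$ by (P). Equation (11) then gives $W\ge W_0e^{-mN}$ and $U\le U_0e^{-MN}$. Also, by Eq. (7),

$$E=W+(1+u)\rho+\frac{2}{2-m}X. \tag{19}$$

For $k\le0$ this identity excludes a zero of $E$. For $k=+1$ a zero is excluded by $E\ge E_*>0$.

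In all cases Eq. (19) gives $E\ge\frac12W_0e^{-mN}$ for large $N$. Hence $\Omega_X\to0$ and $\limsup U/E\le0$. Equation (10) gives $\limsup\Omega_m\le m/3$. Since $q\le3\Omega_m-1+\Omega_X$, the second inequality in (17) follows. This completes the proof.

For a flat Universe, Eq. (10) reduces the conditions (16) to

$$0\le-A<\min\{2,\ 9\,\Omega_{m0}\Omega_{\Lambda0}\}. \tag{20}$$

The bound $9\Omega_{m0}\Omega_{\Lambda0}$ corresponds to the positive-density condition for flat dust in Ref. [12], whose coupling is $\delta=-A/9$. Result 3 shows that, together with $A>-2$, it controls the flip for every pressure history.

In a closed Universe no constant equation of state is the worst case when $A<0$. By Eq. (18), the expansion rate at a distant epoch is smallest for dust that turns stiff $\Delta$ e-folds before that epoch.

### 3.4. $\dot p=s\dot\rho$

A rapidly varying $\omega$ can make $q$ change sign repeatedly, even for constant $\Lambda$. To count the flips we now assume that $\dot p=s\dot\rho$, where the squared adiabatic sound speed $s$ is continuous.

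Equation (5) gives $qE=\frac12(\rho+3p)-\Lambda$ and $\rho+p=\frac23(1+q-\Omega_X)E$. Differentiating the first relation and using Eqs. (4), we get

$$q'=q(2q+1-3s)+\frac\lambda2(1+s)-(1+3s)(1-\Omega_X). \tag{21}$$

**Result 4.** *(a) Assume (16), with $\omega$ admissible and $s\ge0$. If $k\ge0$, or if $k=-1$ and $q_0<0$, then $q$ vanishes exactly once.*

*(b) Let $-4<A<-2$ and $k=0$. Every $C^1$ function $q(N)$ for which $\sup|q|$ and $\sup|q'|$ are small enough is realized by a fluid $p=P(\rho)$ with $\rho>0$, $P(0)=0$ and $0<dP/d\rho<1$.*

For (a), Eq. (21) shows that at a zero of $q$ with $\Omega_X<1-\lambda/2$,

$$q'<\frac\lambda2(1+s)-\frac\lambda2(1+3s)=-\lambda s\le0 .$$

If all zeros are of this kind there is at most one, and Result 3 supplies one. For $k\ge0$ the condition $\Omega_X<1-\lambda/2$ always holds.

For $k=-1$, Eq. (9) with $D=2-\lambda$ shows that the condition is equivalent to $U+W>0$. At a zero with $N\le0$ we have $U>0$ by Eq. (11), and then $W>0$ by Eq. (12). So the condition holds at every past zero. It also holds at $N=0$. Since $\Omega_X'=2q\Omega_X$, it persists in the future while $q<0$. A first zero with $N>0$ would therefore have $q'<0$, which is impossible when zero is approached from below. This proves (a).

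For (b), define

$$E=E_0\exp\Big(-2\int_0^N(1+q)\,dn\Big),\qquad \Lambda=\frac\lambda3\int_N^\infty E\,dn,\qquad \rho=E-\Lambda,\qquad p=\frac23(1+q)E-\rho .$$

These functions solve the field equations. For small $q$ we have $\rho'=[\lambda/3-2(1+q)]E<0$. The density thus decreases from $\infty$ to $0$, while $p\to0$ as $N\to\infty$. So $p$ is a function $P(\rho)$ with $P(0)=0$. By Eq. (21),

$$1+\frac{dP}{d\rho}=\frac{4(1+q)^2-2q'}{6(1+q)-\lambda}.$$

At $q=q'=0$ this equals $4/(6-\lambda)$, which lies strictly between $1$ and $2$ when $2<\lambda<4$. This proves (b).

In the range $-4<A<-2$, causal fluids can therefore make a complete transition with any odd number of flips. They can also flip infinitely often.

It is useful to compare this with the earlier treatment. For $k=0$, Eq. (21) can be written as

$$\frac{2\ddot H}{(1+s)H^3}+\frac{6\dot H}{H^2}=A .$$

This is the basic equation of Refs. [5,7], but with $s=\omega+\rho\dot\omega/\dot\rho$ in place of $\omega$. The two forms agree when $\omega$ is constant. Also, the flipping solution of Ref. [5] is $H=\frac16(\tan Bt-1)$ with $B=A/36<0$. Along it

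$$q=-1+6|B|\frac{1+x^2}{(x-1)^2},\qquad x=\tan Bt>1 .$$

Since $x$ decreases with time, $q$ increases, and that flip leads from acceleration to deceleration. The flips in Result 4(a) have the observed direction.

### 3.5. $\omega=0$ and $\omega=1$ as extreme cases

Assume (16). The stiff solution then makes a complete transition, so $\hat U_0>0$ and $\hat W_0>0$ by Result 2. By Eq. (12), the dust and stiff solutions flip at the redshifts given by

$$(1+z_{\rm d})^{M-m}=\frac{(2-m)W_0}{(M-2)U_0},\qquad (1+z_{\rm st})^{\hat M-\hat m}=\frac{(2-\hat m)\hat W_0}{(\hat M-2)\hat U_0}. \tag{22}$$

**Result 5.** *Assume (16), with any curvature. As $\omega$ ranges over all admissible functions, the present age $t_0$ fills exactly the interval $[t_{\rm st},t_{\rm d}]$. At redshifts $z\ge0$, every solution decelerates for $z>z_{\rm d}$ and accelerates for $z<z_{\rm st}$. Neither redshift can be improved.*

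The inequalities follow from (13) and $t_0=\int_{-\infty}^0dN/H$. They are attained by dust and by stiff matter. The age depends continuously on a constant $\omega\in[0,1]$, by dominated convergence with $E\ge E_{\rm d}$. So all intermediate ages occur.

For $k=0$, Eqs. (9) and (10) give $E_{\rm d}/E_0=(1-\eta)e^{-MN}+\eta e^{-mN}$, with $\eta=(M-3\Omega_{m0})/(M-m)$. The substitution $x=1-e^{(M-m)N}$ turns the age into Euler's hypergeometric integral, so that

$$H_0t_{\rm d}=\frac2M\,{}_2F_1\!\Big(\frac12,\,1;\ 1+\frac{M}{2(M-m)};\ \eta\Big). \tag{23}$$

The same formula gives $t_{\rm st}$ if $m$, $M$ and $3\Omega_{m0}$ are replaced by $\hat m$, $\hat M$ and $6\Omega_{m0}$. For $A=0$ we recover the usual Λ-CDM age,

$$t_{\rm d}=2t_{\rm st}=\frac{2\,\operatorname{artanh}\sqrt{\Omega_{\Lambda0}}}{3H_0\sqrt{\Omega_{\Lambda0}}} .$$

### 3.6. $\sigma\neq0$

We finally consider Bianchi models, using two geometric facts employed by Wald [17]. In types I–VIII, ${}^{(3)}R\le0$. In type IX, ${}^{(3)}R$ is at most the curvature of the isotropic metric with the same volume. Thus

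$${}^{(3)}R\le2Ke^{-2N},$$

where $K=0$ for types I–VIII. For type IX, $2K$ is the scalar curvature of that isotropic metric at the present time.

**Result 6.** *Let $-2<A\le0$, let $\omega$ be admissible, and suppose*

$$W_0>\frac{2K}{2-m}. \tag{24}$$

*Then the model expands for all future time with $\rho>0$. The ratios $\sigma^2/H^2$ and ${}^{(3)}R/H^2$ are $O(a^{m-2})$, and $\limsup_{N\to\infty}q\le m-1<0$.*

*In types I–VIII, if also $\Omega_{m0}>-A/3$, then $q>0$ at some time not later than the present, and $\rho>0$ from that time on. A flip therefore occurs.*

Put $\tilde X=X+Ke^{-2N}$. Then $\tilde X\ge\sigma^2$, and $(e^{2N}\tilde X)'\le0$ by Eq. (4). Hence $\sigma^2$, $X$ and ${}^{(3)}R$ are $O(e^{-2N})$ for $N\ge0$.

While the expansion lasts, $\rho>0$ by (P), and Eq. (8) gives $(e^{mN}W)'\ge0$. Since $X\ge-Ke^{-2N}$, Eq. (19) yields

$$E\ge\Big(W_0-\frac{2K}{2-m}\Big)e^{-mN}>0 .$$

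Moreover $(\rho+\Lambda)'\le0$, so $E$ is bounded. By Eq. (19), so are $\rho$ and $\Lambda$. The second fundamental form is therefore bounded, and the spatial metric and its inverse stay bounded on finite time intervals. The solution thus extends to all $N\ge0$. This takes infinite proper time, because $H$ is bounded.

The decay of shear and curvature now follows from the lower bound on $E$. Equation (8) gives $U'\le-MU+O(e^{-2N})$, and $M>2$, so $U\le Ce^{-2N}$ for some constant $C$. Hence $\limsup U/E\le0$, and the bound on $q$ follows from Eqs. (10) and (5) as in Sec. 3.3.

For the last statement, go backwards from $N=0$ for as long as $q\le0$. On this interval

$$\Omega_m'=\frac\lambda3+(2q-1-3\omega)\Omega_m\le\frac\lambda3-\Omega_m ,$$

so that $\Omega_m-\lambda/3\ge(\Omega_{m0}-\lambda/3)e^{-N}>0$. We also have $X\ge\sigma^2$ and $\Lambda\ge\Lambda_0>0$, the last inequality by (24). Therefore $\Lambda_0\le E\le E_0e^{-2N}$, the solution remains regular, and $\Omega_m\le1$. The exponential growth of $\Omega_m$ cannot continue indefinitely, so $q$ must become positive. This completes the proof.

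For types I–VIII taken together, both hypotheses are sharp. Open dust models belong to type V. If $W_0\le0$, Eq. (9) shows that their $a^2E$ is bounded above in the future, so $\limsup q<0$ fails. If $U_0=0$ and $W_0>0$, they accelerate at all times, and $\Omega_{m0}\to\lambda/3$ as $W_0/X_0\to0$.

For $A=0$, condition (24) becomes Wald's condition $\Lambda>K$. For general $A$ in types I–VIII it has a simple consequence. We have $\Omega_\Lambda>-q$ by Eq. (5), and

$$\frac WE=\frac{2\Omega_\Lambda-m}{2-m}+\Big(\frac{m}{2-m}-u\Big)\Omega_m ,$$

where the last term is non-negative. So $q_0\le-1/2$ alone implies (24) for every $A\in(-2,0]$.

The past behaviour of Result 3 cannot be carried over to all Bianchi models. In type I with $A<0$, $\Lambda_0\ge0$ and $\sigma\ne0$, Eq. (4) gives $(a^6\rho)'\ge\lambda a^6\sigma^2/3$ in the past while $\rho\ge0$. The right-hand side is a positive constant, so $\rho$ reaches zero at a finite redshift.

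## 4. Discussions

The aim of this work was to decide when the law $\dot\Lambda=AH^3$ produces the signature flip of $q$, without prescribing $\omega(t)$. For Robertson–Walker models the answer is as follows.

| Range of $A$ | Complete transition | Number of flips for causal fluids |
|---|---|---|
| $A>0$ or $A\le-4$ | Never | — |
| $-4<A\le-2$ | For suitable $\omega$ and data, never for all $\omega$ | Arbitrarily many if $A<-2$ and $k=0$ |
| $-2<A\le0$ | For all $\omega$ exactly when (16) holds | Exactly one under (16), if $k\ge0$ or $q_0<0$ |

For example, take a flat Universe with $\Omega_{m0}=0.3$. By Eq. (20), every admissible $\omega$ gives the transition precisely when $-1.89<A\le0$. By Eq. (14), some admissible $\omega$ does so precisely when $-3.78<A\le0$. The condition $A<0$ found for one special solution in Ref. [5] is thus replaced by necessary and sufficient conditions. Neither phantom matter nor negative matter pressure is needed.

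Some questions remain open. For closed models we have determined exactly the data for which every $\omega$ gives the transition, but only partly the larger set for which some $\omega$ does. The flips of an open model with $q_0\ge0$ have not been counted. Finally, all the results concern homogeneous models with constant $G$. A study of inhomogeneous perturbations would require a covariant form of the law, including its momentum transfer.
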